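\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,bm,esint,hyperref}
\allowdisplaybreaks
\newcommand\bR{\mathbb{R}}
\newcommand\bH{\mathbb{H}}
\newcommand\bE{\mathbf{E}}
\newcommand\bB{\mathbf{B}}
\newcommand\bU{\mathbf{U}}
\newcommand\bV{\mathbf{V}}
\newcommand\bL{\mathbf{L}}
\newcommand\cC{\mathcal{C}}
\newcommand\cQ{\mathcal{Q}}
\newcommand\cR{\mathcal{R}}
\newcommand\sff{\mathsf{f}}
\newcommand\sD{\mathsf{D}}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\begin{document}

\title[Large data for RVML]{Large-data local well-posedness of the relativistic Vlasov-Maxwell-Landau system with the specular reflection boundary condition}
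\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the relativistic Vlasov-Maxwell-Landau system in any bounded $C^{1,1}$ domain with a specularly reflecting, perfectly conducting wall is locally well posed for initial data of \textbf{arbitrary size} without vacuum. The initial densities may be discontinuous, need only polynomial decay in momentum, and are subject to no compatibility condition. Earlier results required a small perturbation of the J\"uttner equilibrium with twenty temporal derivatives.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $\Omega\subset\bR^3$ be a bounded domain with outward unit normal $n_x$. For a momentum $p\in\bR^3$, we write
$$
p_0=(1+|p|^2)^{1/2},\qquad v=v(p)=p/p_0,\qquad R_xp=p-2(p\cdot n_x)n_x .
$$
The relativistic Vlasov-Maxwell-Landau (RVML) system for the ion and electron densities $F=(F^+,F^-)$ and the field $\bU=(\bE,\bB)$ is
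\begin{align}
&\partial_tF^\pm+v\cdot\nabla_xF^\pm\pm(\bE+v\times\bB)\cdot\nabla_pF^\pm=\cC(F^\pm,F^++F^-),\label{landau}\\
&\partial_t\bE-\nabla_x\times\bB=-\bm j,\qquad \partial_t\bB+\nabla_x\times\bE=0,\label{maxwell}\\
&\nabla_x\cdot\bE=\rho,\quad\nabla_x\cdot\bB=0,\qquad(\bE\times n_x)|_{\partial\Omega}=0,\quad(\bB\cdot n_x)|_{\partial\Omega}=0.\label{constr}
\end{align}
Here $\rho=\int(F^+-F^-)\,dp$, $\bm j=\int v(F^+-F^-)\,dp$, and
$$
\cC(f,g)=\nabla_p\cdot\int_{\bR^3}\Phi(p,q)\big(\nabla_pf(p)g(q)-f(p)\nabla_qg(q)\big)\,dq,
$$
with the Belyaev-Budker kernel $\Phi$ given in \eqref{kernel}. The physical constants equal $1$. On the wall we impose the specular reflection boundary condition (SRBC) $F(t,x,p)=F(t,x,R_xp)$.

Without boundaries, the J\"uttner equilibrium $e^{-p_0}$ was shown to be stable by Strain and Guo \cite{SG} on the torus and by Yang and Yu \cite{YY} in the whole space. In a bounded domain, spatial derivatives are hard to control near the grazing set. For the non-relativistic Landau and Vlasov-Poisson-Landau equations near a Maxwellian, this was overcome by a mirror extension in \cite{GHJO,DGO,DGY1}. See \cite{OW} for other boundary conditions.

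The closest work to ours is that of Dong, Guo, Ouyang, and Yastrzhembskiy \cite{DGOY}, who proved the local well-posedness of \eqref{landau}--\eqref{constr} with the SRBC. They assume that the initial data are a small, exponentially decaying perturbation of $e^{-p_0}$. The smallness is required of $m\ge20$ temporal derivatives, which must also satisfy compatibility conditions on $\partial\Omega$. Dong, Guo, and Yastrzhembskiy \cite{DGY2} extended such solutions globally in time, again for small data and $m\ge20$.

Far from equilibrium, the results known to us concern problems without walls or magnetic fields. For the classical Landau equation, local solutions with rough data were constructed in \cite{HST}, and uniqueness was studied in \cite{HST,HW,W}. Conditional regularity for the relativistic Landau equation was proved in \cite{HSTT}.

Informally, our main result (Theorem \ref{main}) is the following. Let $F_0$ be bounded, polynomially decaying, and free of vacuum. Suppose that $F_0$ has slightly more than $1/3$ of a derivative in $x$ and $2/3$ in $p$, and that $\bU_0$ has slightly more than $7/6$ derivatives, all in $L_2$. Then the RVML system has a unique local solution, which depends continuously on the data. No smallness is assumed, and $F_0$ need not satisfy the SRBC. To our knowledge, this is the first well-posedness result for the RVML system with large data in a bounded domain.

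\section{Notation and conventions}
\begin{itemize}
\item \textit{Geometric notation.} We set $\Omega_\delta(x_0)=\Omega\cap B_\delta(x_0)$ and
$$Y=\partial_t+v\cdot\nabla_x,\qquad \Delta_hf(t)=f(t+h)-f(t).$$
\item \textit{Collision kernel.} With $\cosh\vartheta=p_0q_0-p\cdot q$,
\begin{equation}\label{kernel}
\begin{aligned}
\Phi=\frac{\cosh^2\vartheta}{p_0q_0\sinh^3\vartheta}\Big(&\sinh^2\vartheta\,\bm1_3-(p-q)\otimes(p-q)\\
&+(\cosh\vartheta-1)(p\otimes q+q\otimes p)\Big).
\end{aligned}
\end{equation}
We put $a[g]=\int\Phi g\,dq$ and $b[g]=-\int(\nabla_q\cdot\Phi)g\,dq$, so that
$$\cC(f,g)=\nabla_p\cdot(a[g]\nabla_pf-b[g]f).$$
\item \textit{Velocity variable.} We often use $v\in B_1$ in place of $p$. We have $dp=p_0^5\,dv$, and the matrix $\sD(v)=\partial v/\partial p=p_0^{-1}(\bm1_3-v\otimes v)$ satisfies
\begin{equation}\label{D}
|\sD|=p_0^{-1},\qquad|\sD^{-1}|=p_0^3,\qquad|\nabla_v\sD|\le Np_0 .
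\end{equation}
\item \textit{Weak formulation.} Let $I$ be an open interval. We say that $Yf=\nabla_p\cdot G+G_0$ \emph{with the SRBC} if
$$
\int_{I\times\Omega\times\bR^3}(-fY\phi+G\cdot\nabla_p\phi-G_0\phi)=0
$$
for all Lipschitz $\phi$ that satisfy the SRBC and have compact support in $I\times\overline\Omega\times\bR^3$.
\item \textit{Function spaces.} The norm of $L_{2,\theta}$ is $\|f\|_\theta=\|p_0^\theta f\|_{L_2(\Omega\times\bR^3)}$, and $H^s$ is the $L_2$-based Sobolev space. The space $W_\theta(I)$ consists of all $f\in C(\overline I;L_{2,\theta})$ such that $Yf=\nabla_p\cdot G$ with the SRBC for some $G$, and
$$
\|f\|_{W_\theta(I)}=\sup_I\|f(t)\|_\theta+\|\nabla_pf\|_{L_2(I;L_{2,\theta})}+\inf_G\|G\|_{L_2(I;L_{2,\theta})}<\infty .
$$
\item \textit{Maxwell operator.} The operator $M(\bE,\bB)=(\nabla\times\bB,-\nabla\times\bE)$, with domain $H_0(\operatorname{curl})\times H(\operatorname{curl})$, is skew-adjoint in $L_2(\Omega)$ (see \cite[Chapter VII]{DL}).
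\item \textit{Conventions.} Constants $N$ may change from line to line. We write $X\lesssim X'$ for $X\le NX'$.
\end{itemize}

\section{Main results}
Since $\bL^\pm=\pm(\bE+v\times\bB)$ is divergence free in $p$, Eq.\ \eqref{landau} can be written as
\begin{equation}\label{NL}
YF^\pm=\nabla_p\cdot\big(a[g]\nabla_pF^\pm-(b[g]+\bL^\pm)F^\pm\big),\qquad g=F^++F^-.
\end{equation}

\begin{definition}\label{def}
A pair $[F,\bU]$ is a \emph{solution} of the RVML system on $[0,T]$ with data $[F_0,\bU_0]$ if
\begin{itemize}
\item[--] $F\in W_{16}((0,T))$, $F(0)=F_0$, $F^\pm\ge0$, and $p_0^{24}F$ is bounded;
\item[--] $\bU\in L_r((0,T);L_\infty(\Omega))$ for some $r>2$;
\item[--] \eqref{NL} holds with the SRBC, and
\begin{equation}\label{duh}
\bU(t)=e^{tM}\bU_0-\int_0^te^{(t-t')M}(\bm j(t'),0)\,dt' .
\end{equation}
\end{itemize}
\end{definition}

\begin{assumption}[no vacuum]\label{vac}
There is $\delta\in(0,1)$ with the following property. For every $x_0\in\overline\Omega$, there is $p_*$ with $|p_*|\le1/\delta$ such that
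\begin{itemize}
\item[--] one of the functions $F_0^+,F_0^-$ is at least $\delta$ a.e.\ on $\Omega_\delta(x_0)\times B_\delta(p_*)$;
\item[--] $p\cdot n_x>0$ for all $x\in\partial\Omega\cap B_\delta(x_0)$ and $p\in B_\delta(p_*)$.
\end{itemize}
\end{assumption}

\begin{remark}
Assumption \ref{vac} holds if one species is bounded below on $\Omega\times B_c(0)$ for some $c>0$. Suppose instead that $F_0$ is nonnegative, continuous up to the wall, and satisfies the SRBC. By compactness, the assumption then says exactly that $\int(F_0^++F_0^-)\,dp>0$ on $\overline\Omega$.
\end{remark}

Our main result is as follows.

\begin{theorem}\label{main}
Let $\Omega$ be a bounded $C^{1,1}$ domain, $\sigma\in(1/3,1/2)$, $\beta>1/6$, and $K\ge1$. Suppose that $F_0$ satisfies Assumption \ref{vac}, $[F_0,\bU_0]$ satisfies \eqref{constr}, and
\begin{align}
&0\le F_0^\pm\le Kp_0^{-24},\label{h1}\\
&\|p_0^{16}F_0\|_{H^\sigma(\Omega;L_2(\bR^3))}+\|p_0^{16}F_0\|_{L_2(\Omega;H^{2\sigma}(\bR^3))}\le K,\label{h2}\\
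&\|\bU_0\|_{L_2(\Omega)}+\|\nabla\times\bE_0\|_{H^\beta(\Omega)}+\|\nabla\times\bB_0\|_{H^\beta(\Omega)}\le K.\label{h3}
\end{align}
Then there exist $T,N>0$, depending only on $K,\delta,\sigma,\beta,\Omega$, such that the following assertions hold.

$(i)$ The RVML system has a solution on $[0,T]$. It satisfies
\begin{align*}
&0\le F^\pm\le2Kp_0^{-24},\qquad F\in C^{1/3}([0,T];L_{2,16}),\\
&\bU\in C^1([0,T];L_2(\Omega))\cap C([0,T];H^1(\Omega)).
\end{align*}
Moreover, \eqref{maxwell}--\eqref{constr} hold for every $t$, and $F(t)$ satisfies Assumption \ref{vac} with $\delta/2$.

$(ii)$ Every solution with the same data coincides with this one on the common interval of existence.

$(iii)$ Let $[F_i,\bU_i]$, $i=1,2$, be the solutions for two such sets of data, and set $\mathcal D=\|F_1-F_2\|_{16}+\|\bU_1-\bU_2\|_{L_2(\Omega)}$. Then $\sup_{t\le T}\mathcal D(t)\le N\mathcal D(0)^{9/10}$.
\end{theorem}

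\begin{remark}
Since $\sigma<1/2$, condition \eqref{h2} allows jumps in $x$ and imposes nothing on $\partial\Omega$. For example, split $\Omega$ into finitely many Lipschitz pieces. On each piece, $F_0^\pm$ may be a J\"uttner distribution with arbitrary positive density, temperature, and bulk velocity. Condition \eqref{h3} holds for fields in $H^s(\Omega)$, $s>7/6$, and for the electrostatic field generated by $F_0$.
\end{remark}

\begin{remark}
Condition \eqref{h2} is used only through the approximation property \eqref{approx}. For the data of \cite{DGOY}, that property holds with $\phi=F_0$. Unlike \cite{DGOY}, we assume $F_0\ge0$, and we do not propagate higher temporal derivatives.
\end{remark}

\begin{remark}
One would like to have existence for all measurable $F_0$ satisfying \eqref{h1} and Assumption \ref{vac}, with $\bU_0\in H^1(\Omega)$. We do not reach this endpoint, and we do not claim that the exponents in Theorem \ref{main} are optimal. However, the proof of $(ii)$ uses neither \eqref{h2} nor \eqref{h3}. It gives local uniqueness in the class of Definition \ref{def} for all such measurable densities.
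\end{remark}

\subsection{Iteration scheme}
We iterate on the field alone. Given $\bU$, we solve the nonlinear equations \eqref{NL} and then compute a new field from \eqref{duh}. We fix
\begin{equation}\label{kappa}
\kappa=\min\{\beta-1/6,\ (\sigma-1/3)/10\}\in(0,1/60).
\end{equation}
The scheme closes because of the next proposition.

\begin{proposition}[regularity of the current]\label{crux}
Let $F_0$ be as in Theorem \ref{main}, $r>2$, and $A\ge1$. There exist $T_0\in(0,1/2]$ and $N$, depending only on $K,\delta,\sigma,\kappa,r,A,\Omega$, with the following property. If
$$
\|\bU\|_{L_r((0,1);L_\infty(\Omega))}+\|\bU\|_{L_\infty((0,1);L_2(\Omega))}+\|\partial_t\bU\|_{L_2((0,1)\times\Omega)}\le A,
$$
then \eqref{NL} with the SRBC has a unique solution $F\in W_{16}((0,T_0))$ such that $F(0)=F_0$ and $0\le F^\pm\le2Kp_0^{-24}$. Each $F(t)$ satisfies Assumption \ref{vac} with $\delta/2$, and
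\begin{align}
&\|F(t)-F_0\|_{16}\le Nt^\sigma,\qquad\|\Delta_hF(t)\|_{16}\le Nh^{\sigma-\kappa},\label{holder}\\
&\|\bm j\|_{W^1_1((0,T_0);H^{1/6+\kappa}(\Omega))}\le N.\label{current}
\end{align}
\end{proposition}

\section{Method of the proof and organization of the paper}
\subsection{Differences of solutions}
The equation for the difference $f$ of two solutions contains the term $\nabla_p\cdot(a[f]\nabla_pF)$. In \cite{DGOY}, it is controlled by a pointwise bound on $\nabla_pF$. We use instead that $a[f]$ is a velocity average, and hence has almost $1/2$ derivative in $(t,x)$. The De Giorgi estimate of \cite{GIMV} shows that the density $\int|\nabla_pF|^2dp$ satisfies a Morrey condition of dimension greater than $3$ in $\bR^4$. A trace inequality in the spirit of Adams \cite{A} then bounds the product, with a small constant on short time intervals. No smallness of $F$ enters.

\subsection{Boundedness of the field}
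Propagating decay in $p$ calls for an $L_\infty^x$ bound on $\bU$. We keep the idea of \cite{DGOY} that regularity of the field should come from regularity in time, because time shifts preserve the boundary conditions. In place of their descent through many derivatives, we use a Strichartz estimate, for which \eqref{current} suffices.

The bound \eqref{current} asks for $7/6+$ derivatives of $\bm j$ in total. The initial data supply $\sigma>1/3$ of them, hypoellipticity supplies $1/3$, and velocity averaging supplies almost $1/2$. The hypoelliptic gain costs a factor $t^{-1/2}$, which is affordable because \eqref{current} is an $L_1$ bound in time.

\subsection{Organization of the paper}
Section \ref{slin} develops the linear theory. Proposition \ref{crux} is proved in Section \ref{scrux}, and Theorem \ref{main} in Section \ref{smain}. Appendices \ref{appA}--\ref{appC} treat the collision kernel, the mirror extension, and Maxwell's equations.

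\section{Regularity theory of the linear relativistic Landau equation}\label{slin}
In this section $F$ is scalar, $\bL$ is one of $\bL^\pm$, and $T\le1/2$. We consider
\begin{equation}\label{lin}
YF=\nabla_p\cdot\big(a\nabla_pF-(b+\bL)F\big)\quad\text{with the SRBC},
\end{equation}
where $a=a[g]$ and $b=b[g]$. The standing assumptions are
$$
0\le g\le4Kp_0^{-24},\qquad\|\bU\|_{L_r((0,T);L_\infty(\Omega))}\le A,\qquad r>2 .
$$
We call $g$ \emph{nondegenerate} if, for a.e.\ $(t,x)$, we have $g(t,x,\cdot)\ge\delta/2$ on some ball $B_{\delta/2}(p_*)$ with $|p_*|\le1/\delta$. By Lemma \ref{ker}, the coefficients $a$, $\nabla_p\cdot a$, $b$, $\nabla_p\cdot b$ are bounded and $a\ge0$. If $g$ is nondegenerate, then $a$ is uniformly elliptic. Constants may depend on $K,\delta,A,r,\Omega$ and on the exponents in the statements, but not on $T$.

\subsection{Solvability and pointwise bounds}
\begin{lemma}\label{energy}
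Let $g$ be nondegenerate, $\theta\in[2,16]$, and $I=(t_0,t_1)\subset(0,T)$.

$(i)$ Let $f\in L_\infty(I;L_{2,\theta})$ and $\nabla_pf,G,G_0\in L_2(I;L_{2,\theta})$. If
$$Yf=\nabla_p\cdot(a\nabla_pf-(b+\bL)f+G)+G_0$$
with the SRBC, then
$$
\sup_I\|f\|_\theta+\|\nabla_pf\|_{L_2(I;L_{2,\theta})}\lesssim\|f(t_0)\|_\theta+\|G\|_{L_2(I;L_{2,\theta})}+\|G_0\|_{L_1(I;L_{2,\theta})}.
$$
When $G_0=0$, the same bound holds for $\|f\|_{W_\theta(I)}$.

$(ii)$ For any initial value in $L_{2,16}$, Eq.\ \eqref{lin} has a unique solution in $W_{16}((0,T))$.
\end{lemma}

\begin{proof}
The identity \eqref{en} and Young's inequality give
$$
\frac d{dt}\|f\|_\theta^2+N^{-1}\|\nabla_pf\|_\theta^2\le N(1+\|\bU\|_{L_\infty}^2)\|f\|_\theta^2+N\|G\|_\theta^2+2\|G_0\|_\theta\|f\|_\theta .
$$
Assertion $(i)$ follows from Gronwall's inequality and the bound $\|\bL f\|_{L_2(I;L_{2,\theta})}\lesssim\sup_I\|f\|_\theta$.

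For $(ii)$, put $\Lambda(t)=N\int_0^t(1+\|\bU\|_{L_\infty}^2)$. We apply J.-L.~Lions' version of the Lax-Milgram lemma to the equation for $f=p_0^{16}e^{-\Lambda}F$, in the space with squared norm $\int_0^T(\Lambda'\|f\|_0^2+\|\nabla_pf\|_0^2)\,dt$. The test functions are Lipschitz, have bounded support, satisfy the SRBC, and vanish at $t=T$. For these, $-\int\phi Y\phi=\frac12\|\phi(0)\|_0^2$, so the form is coercive when $N$ is large. The solution lies in $W_{16}$ by Lemma \ref{chain}, and it is unique by $(i)$.
\end{proof}

\begin{lemma}\label{barrier}
Let $T$ be sufficiently small. Let $F\in W_{16}((0,T))$ solve \eqref{lin}, with $0\le F(0)\le Kp_0^{-24}$. Then $0\le F\le2Kp_0^{-24}$.

Suppose also that $F(0)\ge\delta$ on a set $\Omega_\delta(x_0)\times B_\delta(p_*)$ as in Assumption \ref{vac}. Then $F(t)\ge\delta/2$ on $\Omega_{\delta/2}(x_0)\times B_{\delta/2}(p_*)$ for all $t\le T$. Nondegeneracy of $g$ is not required.
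\end{lemma}

\begin{proof}
Write $\mathcal L\psi=Y\psi-\nabla_p\cdot(a\nabla_p\psi-(b+\bL)\psi)$. Let $\psi$ be as in Lemma \ref{chain}, and set $u=(\psi-F)_+$. By \eqref{comp}, $a\ge0$, and $\nabla_p\cdot\bL=0$,
$$
\frac12\frac d{dt}\|u\|_0^2\le\int u\,\mathcal L\psi-\frac12\int(\nabla_p\cdot b)u^2 .
$$
Hence $\psi\le F$, provided that this holds initially and $\mathcal L\psi\le0$ on $\{\psi>F\}$. The choice $\psi=0$ gives $F\ge0$.

Now let $\Lambda(t)=N\int_0^t(1+\|\bU\|_{L_\infty})$ with $N$ large, and take $T$ so small that $\Lambda(T)\le\delta/2$. The function $\psi=Ke^{\Lambda}p_0^{-24}$ satisfies the SRBC and $\mathcal L\psi\ge0$. Comparing $-F$ with $-\psi$ gives the upper bound.

For the lower bound, take $\psi=\delta\varphi(x,p)-\Lambda(t)$. Here $0\le\varphi\le1$ is smooth, is supported in $B_\delta(x_0)\times B_\delta(p_*)$, and equals $1$ on the product of the half balls. On the wall, $\varphi$ vanishes at incoming momenta, so \eqref{sign} holds. On $\{\psi>F\}$ we have $0<\psi\le1$, and therefore $\mathcal L\psi\le0$ there if $N$ is large.
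\end{proof}

\subsection{Velocity averages}
We denote by $[f]_\theta$ the function $p_0^{\theta+5/2}f$, regarded as a function of $v$ and extended by zero for $|v|\ge1$. Its $L_2(\Omega\times\bR^3_v)$ norm is $\|f\|_\theta$. For $\alpha\in[1/3,1/2)$, we set $\bH_\alpha=H^{1-3\alpha}(\bR^3_v)$. The next lemma is a variant of the hypoelliptic and averaging estimates in \cite{B,JV}.

\begin{lemma}\label{avg}
Let $\alpha\in[1/3,1/2)$, $\theta\ge0$, $I=(t_0,t_1)$, $|I|\le1$, and $f\in W_{\theta+3}(I)$. There is a function $u$ on $\bR^7$ that vanishes for $t\notin I$, equals $[f]_\theta$ for $(t,x)\in I\times\Omega$, and satisfies
\begin{equation}\label{avg1}
\|u\|_{H^\alpha(\bR^4;\bH_\alpha)}\lesssim\|f\|_{W_{\theta+3}(I)} .
\end{equation}
If $\alpha\ge5/12$, then for all $\tau\in(0,1]$,
\begin{equation}\label{avg2}
\int_{t_0}^{t_0+\tau}\|u(t)\|_{L_2(\bR^3;\bH_\alpha)}^2dt\lesssim\tau\|f(t_0)\|_\theta^2+\tau^{25/24}\|f\|_{W_{\theta+3}(I)}^2 .
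\end{equation}
\end{lemma}

\begin{proof}
We may assume that $\|f\|_{W_{\theta+3}(I)}=1$.

\textbf{Step 1: extension.} By \eqref{D} and a radial cutoff argument, $\nabla_v[f]_\theta$ is bounded in $L_2(I\times\Omega\times\bR^3)$. We extend $[f]_\theta$ across $\partial\Omega$ by Lemma \ref{mirror} and multiply by a cutoff in $x$. The result $u_1$ is supported in $\{|v|\le2\}$.

Continue $u_1$ to $t>t_1$ by solving $Yu_1=\Delta_vu_1$, and to $t<t_0$ by solving $Yu_1=-\Delta_vu_1$ backward in time. Then cut off to $\{\operatorname{dist}(t,I)\le1,\ |v|\le3\}$. By the energy identity for these two equations,
$$
Yu_1=\nabla_v\cdot H+H_0\ \text{ in }\bR^7,\qquad\big\||u_1|+|\nabla_vu_1|+|H|+|H_0|\big\|_{L_2(\bR^7)}\lesssim1 .
$$
We put $u=1_Iu_1$. Multiplication by $1_I$ is bounded in $H^\alpha$, uniformly in $I$, because $\alpha<1/2$. It is therefore enough to prove \eqref{avg1} for $u_1$.

\textbf{Step 2: proof of \eqref{avg1}.} Fix $(\omega,\xi)\in\bR^4$, and let $w(v)$ be the Fourier transform of $u_1$ in $(t,x)$ at this point. Put $z=\omega+v\cdot\xi$, $\lambda=1+|\omega|+|\xi|$, and
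$$D=\|w\|_{H^1}+\|\widehat H\|_{L_2}+\|\widehat H_0\|_{L_2}.$$
Then $izw=\nabla_v\cdot\widehat H+\widehat H_0$. By Plancherel's theorem, it suffices to show that $\|w\|_{\bH_\alpha}\lesssim\lambda^{-\alpha}D$. This is clear if $\lambda\le10$, so we assume that $\lambda>10$.

If $|\xi|\le|\omega|/6$, then $z$ has a fixed sign and $|z|\gtrsim\lambda$ on the support of $w$. Testing with $\bar w$ gives $\lambda\|w\|_{L_2}^2\lesssim D^2$, which is enough.

Otherwise $|\xi|\sim\lambda$. We test with $\bar wz(z^2+\lambda^{4/3})^{-1/2}$ and get
$$
\int_{|z|\ge\lambda^{2/3}}|z||w|^2dv\lesssim D^2+D\lambda^{1/3}\|w\|_{L_2}.
$$
The slab $\{|z|\le\lambda^{2/3}\}$ has width comparable to $\lambda^{-1/3}$. Poincar\'e's inequality in the direction $\xi$ bounds $\lambda^{2/3}\int_{|z|\le\lambda^{2/3}}|w|^2$ by the same right-hand side. Absorbing the last term, we obtain
$$\int(|z|+\lambda^{2/3})|w|^2dv\lesssim D^2.$$
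Let $\eta=3\alpha-1\in[0,1/2)$. The dual form of the one-dimensional Hardy inequality now yields
$$
\|w\|_{H^{-\eta}}^2\lesssim\int\Big(\frac{|z|}{|\xi|}\Big)^{2\eta}|w|^2dv\lesssim\lambda^{-2\eta-\frac23(1-2\eta)}D^2=\lambda^{-2\alpha}D^2 .
$$

\textbf{Step 3: proof of \eqref{avg2}.} By \eqref{avg1}, the spatial frequencies $|\xi|>\tau^{-5/4}$ contribute at most $N\tau^{5\alpha/2}\le N\tau^{25/24}$.

For the other frequencies and $t\in I\cap(t_0,t_0+\tau)$, we take the Fourier transform in $x$ only and write
$$
\widehat u(t)=e^{-i(t-t_0)v\cdot\xi}\widehat u_1(t_0)+\int_{t_0}^te^{-i(t-t')v\cdot\xi}(\nabla_v\cdot\widehat H+\widehat H_0)\,dt'.
$$
The first term contributes at most $N\tau\|f(t_0)\|_\theta^2$. The integral is bounded in $L_2^\xi L_2^v$, since it is the difference of the other two terms. On $\{|\xi|\le\tau^{-5/4}\}$, its $L_2^\xi H^{-1}_v$ norm is at most $N(1+\tau^{-1/4})\tau^{1/2}\lesssim\tau^{1/4}$. By interpolation, its $L_2^\xi H_v^{-\eta}$ norm is at most $N\tau^{\eta/4}$. As $\eta\ge1/4$, it contributes at most $N\tau^{9/8}$.
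\end{proof}

\subsection{A Morrey estimate for the dissipation}
\begin{proposition}\label{morrey}
Let $g$ be nondegenerate, and let $F\in W_{16}((0,T))$ solve \eqref{lin}, with $|F|\le2Kp_0^{-24}$. Define $\mu=\int|\nabla_pF|^2p_0^{32}dp$ on $(0,T)\times\Omega$, and $\mu=0$ elsewhere. There is $\varepsilon\in(0,1)$ such that, for every $\tau>0$ and every cube $Q\subset[\tau,2\tau]\times\bR^3$ of side $s$,
$$
\int_Q\mu\,dx\,dt\lesssim s^3(s/\tau)^\varepsilon .
$$
\end{proposition}

We use the H\"older estimate of \cite{GIMV}. Let $\cQ_\varrho=(-\varrho^2,0)\times B_{\varrho^3}\times B_\varrho$, and let $\mathcal A$ be symmetric and measurable, with eigenvalues in $[\nu,1/\nu]$. Suppose that $f\in L_\infty^tL_2^{y,w}\cap L_2^{t,y}H^1_w$ solves $\partial_tf+w\cdot\nabla_yf=\nabla_w\cdot(\mathcal A\nabla_wf)$ in $\cQ_\varrho$. Then, for some $\varepsilon_0(\nu)>0$,
\begin{equation}\label{dg}
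\operatorname*{osc}_{\cQ_{\eta\varrho}}f\le N(\nu)\,\eta^{\varepsilon_0}\Big(\fint_{\cQ_\varrho}f^2\Big)^{1/2},\qquad0<\eta\le1/2 .
\end{equation}

\begin{proof}[Proof of Proposition \ref{morrey}]
\textbf{Step 1: normalization.} Let $\sff=p_0^5F$. In the velocity variable,
$$
Y\sff=\nabla_v\cdot(\sD a\sD\,\nabla_v\sff+S),\qquad|S|\lesssim(1+|\bU|)|\sff| .
$$
By Lemma \ref{mirror}, the mirror extension $\widetilde\sff$ solves an equation of the same form. Outside $\Omega$, its diffusion matrix is $(D\cR)^{-1}((\sD a\sD)\circ\Psi)(D\cR)^{-T}$. Its source is bounded by $N(1+\|\bU(t)\|_{L_\infty})|\widetilde\sff|$.

Fix $(t_*,x_*,v_*)$ with $\tau\le t_*\le T$ and $|v_*|<1$. Put $\gamma=p_0(v_*)$ and $\sD_*=\sD(v_*)$, and introduce $(y,w)$ by
$$
x=x_*+(t-t_*)v_*+\sD_*y,\qquad v=v_*+\sD_*w .
$$
We take $t_*$ as the origin of time, and set $\varrho_0=c\gamma^{-3}\sqrt\tau$ with $c=c(\Omega)$ small. We only need cylinders $\cQ_{\varrho_0}$ that meet $\{x\in\Omega\}$.

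On such a cylinder $|v-v_*|\le c\gamma^{-4}$, so $\sD_*^{-1}\sD(v)=\bm1_3+O(c)$ by \eqref{D}. If the cylinder also meets the exterior, then $D\cR(x)=R+O(c\gamma^{-6})$ on it, where $R=R_{x'}$ for a fixed $x'\in\partial\Omega$. Since $\sD(Rv)=R\sD(v)R$, it follows that
$$\sD_*^{-1}(D\cR)^{-1}\sD(D\cR\,v)=R+O(c).$$
Thus, in $\cQ_{\varrho_0}$,
$$
\partial_t\widetilde\sff+w\cdot\nabla_y\widetilde\sff=\nabla_w\cdot(\mathcal A\nabla_w\widetilde\sff+S_*),\qquad|\widetilde\sff|+|S_*|\lesssim\gamma^{-16}(1+\|\bU(t)\|_{L_\infty}).
$$
The ellipticity constants of $\mathcal A$ are independent of $\gamma$, and $|\widetilde\sff|\lesssim\gamma^{-19}$.

\textbf{Step 2: Campanato iteration.} For $\varrho\le\varrho_0$, set
$$
\mathsf o(\varrho)=\inf_{k\in\bR}\Big(\fint_{\cQ_\varrho}|\widetilde\sff-k|^2\Big)^{1/2},\qquad\mathsf s(\varrho)=\varrho\Big(\fint_{\cQ_\varrho}|S_*|^2\Big)^{1/2}.
$$
H\"older's inequality in time gives $\mathsf s(\varrho)\lesssim\gamma^{-16}\varrho^{1-2/r}$.

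Extend $\mathcal A$ by $\bm1_3$. Let $f'$ solve the equation in $(-\varrho^2,0)\times\bR^6$ with the source $\nabla_w\cdot(S_*1_{\cQ_\varrho})$ and zero initial value. The energy estimate gives $\fint_{\cQ_\varrho}|f'|^2\lesssim\mathsf s(\varrho)^2$. Applying \eqref{dg} to $\widetilde\sff-f'-k$, we find
$$
\mathsf o(\eta\varrho)\le N\eta^{\varepsilon_0}\mathsf o(\varrho)+N\eta^{-7}\mathsf s(\varrho).
$$
Fix $\varepsilon<\min\{\varepsilon_0,1-2/r\}$ and a small $\eta$. Iteration gives $\mathsf o(\varrho)\lesssim\gamma^{-16}(\varrho/\varrho_0)^\varepsilon$. By Caccioppoli's inequality,
$$
\fint_{\cQ_{\varrho/2}}|\nabla_w\widetilde\sff|^2\lesssim\varrho^{-2}\big(\mathsf o(\varrho)^2+\mathsf s(\varrho)^2\big).
$$
For $x\in\Omega$ we have $|\nabla_p\sff|\lesssim|\nabla_w\widetilde\sff|$. Choosing $\varrho=c\gamma^{-3}\sqrt s$, we arrive at
\begin{equation}\label{cyl}
\fint_{\cQ_{\varrho/2}}1_\Omega|\nabla_p\sff|^2\lesssim\gamma^{-26}s^{-1}(s/\tau)^\varepsilon .
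\end{equation}

\textbf{Step 3: covering.} Let $\mathcal E(v_*)=v_*+\sD_*B_{\varrho/2}$. Cover the time interval of $Q\cap\{t<T\}$ by at most $Ns\varrho^{-2}$ intervals $(t_*-\varrho^2/4,t_*)$. For each of them, integrate \eqref{cyl} over $x_*$ in the $s$-neighborhood of the spatial section of $Q$. Summing, we get
$$
\int_{Q\cap((0,T)\times\Omega)}\fint_{\mathcal E(v_*)}|\nabla_p\sff|^2\,dv\,dx\,dt\lesssim\gamma^{-26}s^3(s/\tau)^\varepsilon .
$$
We multiply by $\gamma^{27}$ and integrate against $dv_*=\gamma^{-5}dp_*$. The integral on the right converges.

On the left, $p_0(v)\sim\gamma$ on $\mathcal E(v_*)$. Nearby ellipsoids are comparable by Step 1, so
$$\int1_{\mathcal E(v_*)}(v)|\mathcal E(v_*)|^{-1}dv_*\gtrsim1\qquad\text{for each }v\in B_1.$$
We have thus bounded the integral of $\int|\nabla_p\sff|^2p_0^{27}dv$ over $Q\cap((0,T)\times\Omega)$. It remains to note that $\mu\lesssim1+\int|\nabla_p\sff|^2p_0^{27}dv$ and $s^4\le s^3(s/\tau)^\varepsilon$.
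\end{proof}

\subsection{Stability with respect to the coefficients}
In the next two statements, $I=(t_0,t_1)\subset(0,T)$, $\theta\in\{13,16\}$, and $\kappa\in(0,1/60)$. If $t_0=0$, the difference multiplied by $t_0^{-\kappa}$ is assumed to vanish, and that term is omitted.

\begin{proposition}\label{stab}
For $i=1,2$, let $F_i\in W_{16}((0,t_1))$ solve \eqref{lin} with a nondegenerate $g_i$ and a field $\bU_i$, and let $|F_i|\le2Kp_0^{-24}$. Put $f=F_1-F_2$ and $g=g_1-g_2$, and suppose that $g\in W_\theta(I)$. Then, for some constant $c>0$,
$$
\|f\|_{W_\theta(I)}\lesssim\|f(t_0)\|_\theta+t_0^{-\kappa}\|g(t_0)\|_\theta+t_1^c\|g\|_{W_\theta(I)}+\|\bU_1-\bU_2\|_{L_2(I\times\Omega)} .
$$
\end{proposition}

\begin{proof}
Lemma \ref{energy} applies to $f$, with the coefficients of $F_1$ and
$$
G=a[g]\nabla_pF_2-b[g]F_2-(\bL_1-\bL_2)F_2 .
$$
By \eqref{kerb}, the $L_2(I;L_{2,\theta})$ norm of the last two terms is at most
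$$Nt_1^{1/2}\|g\|_{W_\theta(I)}+N\|\bU_1-\bU_2\|_{L_2(I\times\Omega)}.$$

Let $\mu$ and $\varepsilon$ be given by Proposition \ref{morrey} for $F_2$. Choose $\alpha\in[5/12,1/2)$ such that
$$
c_1:=(1+2\kappa)(2\alpha-1)+2\kappa\varepsilon>0 .
$$
In particular, $2\alpha-1+\varepsilon>0$. Let $u$ be the extension of $[g]_{10}$ from Lemma \ref{avg}, and write $|u|$ for its $\bH_\alpha$ norm. By \eqref{kera},
$$
\|a[g]\nabla_pF_2\|_{L_2(I;L_{2,\theta})}^2\lesssim\int_{\bR^4}|u|^2\mu .
$$

Fix a dyadic $\tau\in(t_0/2,t_1)$ and a dyadic $s\le\tau$ with $s\sim\tau^{1+2\kappa}$. Let $\mathsf E_s$ denote averaging over the dyadic cubes of side $s$ in $\bR^4$. Then
$$
u=\mathsf E_su+\sum_{s'\le s\text{ dyadic}}(\mathsf E_{s'/2}-\mathsf E_{s'})u .
$$
The fractional Poincar\'e inequality gives $\|(\mathsf E_{s'/2}-\mathsf E_{s'})u\|_{L_2}\lesssim(s')^\alpha\|u\|_{H^\alpha}$. Each term of the sum is constant on cubes of side $s'/2$. In the slab $\{\tau<t<2\tau\}$, the mean of $\mu$ over such a cube is at most $N(s')^{-1}(s'/\tau)^\varepsilon$. Summing a geometric series and using \eqref{avg1}--\eqref{avg2}, we get
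\begin{align*}
\int_{\tau<t<2\tau}|u|^2\mu&\lesssim s^{-1}\int_{t<2\tau}|u|^2+s^{2\alpha-1}(s/\tau)^\varepsilon\|u\|_{H^\alpha}^2\\
&\lesssim\tau^{-2\kappa}\|g(t_0)\|_\theta^2+(\tau^{1/24-2\kappa}+\tau^{c_1})\|g\|_{W_\theta(I)}^2 .
\end{align*}
Since $2\kappa<1/24$, summation over $\tau$ finishes the proof.
\end{proof}

Adding the estimates for the two species and absorbing the term with $t_1^c$, we obtain the following.

\begin{corollary}\label{cor}
Let $T$ be sufficiently small. For $i=1,2$, let $F_i\in W_{16}((0,t_1))$ solve \eqref{NL} with the SRBC and the field $\bU_i$. Suppose that $0\le F_i^\pm\le2Kp_0^{-24}$ and that $F_i^++F_i^-$ is nondegenerate. Then
$$
\|F_1-F_2\|_{W_\theta(I)}\lesssim t_0^{-\kappa}\|(F_1-F_2)(t_0)\|_\theta+\|\bU_1-\bU_2\|_{L_2(I\times\Omega)} .
$$
\end{corollary}

\section{Proof of Proposition \ref{crux}}\label{scrux}
\textbf{Step 1: existence.} Set $F^{(0)}(t)=F_0$. Let $F^{(n+1),\pm}$ solve \eqref{lin} with initial value $F_0^\pm$, force $\bL^\pm$, and $g=F^{(n),+}+F^{(n),-}$. Take $T_0$ small. By Lemmas \ref{energy} and \ref{barrier} and induction, the iterates exist and obey the pointwise bounds of Lemma \ref{barrier}. In particular, each $g$ is nondegenerate.

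For $n\ge2$, Proposition \ref{stab} gives
$$
\|F^{(n+1)}-F^{(n)}\|_{W_{16}((0,T_0))}\le NT_0^c\|F^{(n)}-F^{(n-1)}\|_{W_{16}((0,T_0))}.
$$
Hence the sequence converges in $W_{16}$ if $T_0$ is small. The coefficients are bounded and converge a.e.\ along a subsequence. The limit $F$ therefore solves \eqref{NL} and obeys the same pointwise bounds. Uniqueness follows from Lemma \ref{barrier} and Corollary \ref{cor}.

From now on $T_0$ is fixed, constants may depend on it, and $h>0$ is small.

\textbf{Step 2: the initial layer.} There is a function $\phi=\phi(x,p)$ satisfying the SRBC such that $|\phi|\lesssim p_0^{-24}$ and
\begin{equation}\label{approx}
\|F_0-\phi\|_{16}+h\|v\cdot\nabla_x\phi\|_{16}+h^{1/2}\|\nabla_p\phi\|_{16}\lesssim h^\sigma .
\end{equation}
To see this, put $f=p_0^{16}F_0$ and $d=\operatorname{dist}(x,\partial\Omega)$. Since $\sigma<1/2$, the zero extension of $f$ is bounded in $H^\sigma(\bR^3;L_2)$, and Hardy's inequality gives $\|1_{d\le2h}f\|_0\lesssim h^\sigma$. We define $p_0^{16}\phi$ as the mollification of $1_{d>2h}f$ at the scale $h$ in $x$ and $h^{1/2}$ in $p$. Then $\phi$ vanishes near $\partial\Omega$, and \eqref{approx} follows from \eqref{h2}.

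Apply Lemma \ref{energy} to $F-\phi$ on $(0,2h)$, with
$$G=a\nabla_p\phi-(b+\bL)\phi,\qquad G_0=-v\cdot\nabla_x\phi.$$
Since $\bU$ is bounded in $L_\infty^tL_2^x$, we get
$$
\sup_{t\le2h}\|F(t)-F_0\|_{16}+\|\nabla_pF\|_{L_2((0,2h);L_{2,16})}\lesssim h^\sigma .
$$
This proves the first bound in \eqref{holder}. It also shows that the flux in \eqref{NL} has norm at most $Nh^\sigma$ in $L_2((0,2h);L_{2,16})$. Consequently, $\|\Delta_hF\|_{W_{16}((0,h))}\lesssim h^\sigma$.

\textbf{Step 3: time differences.} We apply Corollary \ref{cor} to $F(\cdot+h)$ and $F$, with $t_0=h$. Since $\|\Delta_h\bU\|_{L_2}\le Ah$, this and Step 2 give
\begin{equation}\label{td1}
\|\Delta_hF\|_{W_{16}((0,T_0-h))}\lesssim h^{\sigma-\kappa},
\end{equation}
which completes the proof of \eqref{holder}.

Next, apply Lemma \ref{avg} to $\Delta_hF$ with $\alpha=1/3$ and $\theta=13$. It bounds $\Delta_h^2F$ by $Nh^{1/3+\sigma-\kappa}$ in $L_2((0,T_0-2h);L_{2,13})$. This exponent is less than $1$, so Marchaud's inequality (see \cite[Chapter 2]{DVL}) gives
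$$
\|\Delta_hF\|_{L_2((0,T_0-h);L_{2,13})}\lesssim h^{1/3+\sigma-\kappa}.
$$
Let $h^{2/3}\le\tau<T_0-h$. There is $t_0\in(\tau/2,\tau)$ with $\|\Delta_hF(t_0)\|_{13}\lesssim\tau^{-1/2}h^{1/3+\sigma-\kappa}$. Using Corollary \ref{cor} from this time and $t_0^{-\kappa}\lesssim h^{-\kappa}$, we obtain
\begin{equation}\label{td2}
\|\Delta_hF\|_{W_{13}((\tau,T_0-h))}\lesssim\tau^{-1/2}h^{1/3+\sigma-2\kappa}.
\end{equation}

\textbf{Step 4: the current.} Write $X=H^{1/6+\kappa}(\Omega)$, and use Lemma \ref{avg} with $\alpha=1/2-\kappa$ and $\theta=10$. By \eqref{kera}, the current of any $f\in W_{13}(I)$ extends to a function in $H^{1/2-\kappa}(\bR^4)$ with norm at most $N\|f\|_{W_{13}(I)}$.

Taking $f=F$ shows that $\bm j$ is bounded in $L_2((0,T_0);X)$. Taking $f=\Delta_hF$ and using Plancherel's theorem, we get for $\tau\ge0$,
$$
\|\Delta_h^2\bm j\|_{L_2((\tau,T_0-2h);X)}\lesssim h^{1/3-2\kappa}\|\Delta_hF\|_{W_{13}((\tau,T_0-h))}.
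$$
We now split the time interval and use the Cauchy-Schwarz inequality. On $(0,h^{2/3})$, the bound \eqref{td1} shows that the $L_1^tX$ norm of $\Delta_h^2\bm j$ is at most $Nh^{2/3+\sigma-3\kappa}$. On each interval $(\tau,2\tau)\cap(0,T_0-2h)$ with $\tau\ge h^{2/3}$, the bound \eqref{td2} gives $Nh^{2/3+\sigma-4\kappa}$. We need $O(|\log h|)$ such intervals. Hence, by \eqref{kappa},
$$
\|\Delta_h^2\bm j\|_{L_1((0,T_0-2h);X)}\lesssim h^{2/3+\sigma-5\kappa}\le h^{1+5\kappa}.
$$
Thus $\bm j$ is bounded in the Besov space $B^{1+5\kappa}_{1,\infty}((0,T_0);X)$, which embeds in $W^1_1((0,T_0);X)$. This proves \eqref{current}. \qed

\section{Proof of Theorem \ref{main}}\label{smain}
\textbf{Existence.} Let $r_1>2$ be given by Proposition \ref{max} for the exponent $1/6+\kappa$, and fix $r\in(2,r_1)$. By that proposition, the free field $e^{tM}\bU_0$ satisfies the hypothesis of Proposition \ref{crux} with some constant $A_0$. Let $T_0$ correspond to $A=A_0+5$.

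For $T\le T_0/2$, let $\mathcal K$ be the set of fields $\bV$ on $(0,T)\times\Omega$ such that
$$
\bV(0)=0,\qquad\|\bV\|_{L_r((0,T);L_\infty(\Omega))}\le1,\qquad\|\partial_t\bV\|_{L_2((0,T)\times\Omega)}\le1 .
$$
This set is closed in $L_2((0,T)\times\Omega)$. We extend $\bV\in\mathcal K$ by $\bV(2T-t)$ on $(T,2T)$, and by zero afterward. Proposition \ref{crux} then applies to $\bU=e^{tM}\bU_0+\bV$ and gives a solution $F$ on $(0,T_0)$. Define
$$
\mathcal T\bV(t)=-\int_0^te^{(t-t')M}(\bm j(t'),0)\,dt'.
$$

Integrating \eqref{NL} in $p$ gives $\partial_t\rho+\nabla_x\cdot\bm j=0$. The electric part of $\mathcal T\bV$ therefore has divergence $\rho(t)-\rho(0)$, which is bounded. The current $\bm j$ is bounded as well. By \eqref{current} and Proposition \ref{max},
$$
\|\mathcal T\bV\|_{L_{r_1}((0,T_0);L_\infty(\Omega))}+\|\partial_t\mathcal T\bV\|_{L_\infty((0,T_0);L_2(\Omega))}\le N,
$$
with $N$ independent of $T$. If $N(T^{1/r-1/r_1}+T^{1/2})\le1$, then $\mathcal T$ maps $\mathcal K$ into itself. By Corollary \ref{cor} with $t_0=0$,
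$$
\|\mathcal T\bV_1-\mathcal T\bV_2\|_{L_2((0,T)\times\Omega)}\le NT^{3/2}\|\bV_1-\bV_2\|_{L_2((0,T)\times\Omega)} .
$$
For small $T$, the map $\mathcal T$ has a fixed point, which gives a solution of the RVML system.

The conditions \eqref{constr} propagate by the continuity equation. Proposition \ref{max} gives $\bU\in C^1([0,T];L_2)$, and then \eqref{dc} gives $\bU\in C([0,T];H^1)$. The claims about $F$ are contained in Proposition \ref{crux}, since $\sigma-\kappa>1/3$. This proves $(i)$.

\textbf{Uniqueness.} For any two solutions, \eqref{duh} gives
\begin{equation}\label{Udiff}
\|(\bU_1-\bU_2)(t)\|_{L_2}\le\|(\bU_1-\bU_2)(0)\|_{L_2}+N\int_0^t\|F_1-F_2\|_{16}\,dt' .
\end{equation}
Suppose that a second solution agrees with the one constructed above on $[0,t_*]$, where $t_*$ is not the end of the common interval. Take $t_*$ as the new initial time. The common density satisfies Assumption \ref{vac} with $\delta/2$.

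After enlarging $K$ and $A$ and decreasing $r$, both solutions satisfy the standing assumptions of Section \ref{slin}. By Lemma \ref{barrier}, both are nondegenerate on a short interval $I=(0,\tau)$. Corollary \ref{cor} and \eqref{Udiff} give
$$\|F_1-F_2\|_{W_{16}(I)}\le N\tau^{3/2}\|F_1-F_2\|_{W_{16}(I)}.$$
Thus the solutions agree beyond $t_*$, and $(ii)$ follows by continuity in time.

\textbf{Continuous dependence.} Since $\mathcal D$ is bounded, we may assume that $t_0:=\mathcal D(0)^{1/\sigma}$ lies in $(0,T)$. By \eqref{holder} and \eqref{Udiff}, we have $\mathcal D(t)\lesssim\mathcal D(0)$ for $t\le t_0$.

On $I=(t_0,T)$, Corollary \ref{cor} and \eqref{Udiff} give
$$
\|F_1-F_2\|_{W_{16}(I)}\le Nt_0^{-\kappa}\mathcal D(0)+NT^{3/2}\|F_1-F_2\|_{W_{16}(I)} .
$$
For small $T$, it follows that $\sup_t\mathcal D(t)\lesssim\mathcal D(0)^{1-\kappa/\sigma}$. Since $\kappa/\sigma<1/20$, assertion $(iii)$ is proved. \qed

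\appendix
\section{The collision kernel}\label{appA}
\begin{lemma}\label{ker}
Let $g=g(q)$.

$(i)$ If $0\le g\le4Kq_0^{-24}$, then $a[g]\ge0$, and $a[g]$, $\nabla_p\cdot a[g]$, $b[g]$, $\nabla_p\cdot b[g]$ are bounded by $NK$. If also $g\ge\delta/2$ on $B_{\delta/2}(p_*)$ with $|p_*|\le1/\delta$, then $a[g]\ge\nu(\delta)\bm1_3$ for some $\nu(\delta)>0$.

$(ii)$ For $g$ of any sign and $\alpha\in[1/3,1/2)$,
\begin{align}
\|p_0^{-2}b[g]\|_{L_2(\bR^3)}&\lesssim\|q_0^4g\|_{L_2(\bR^3)},\label{kerb}\\
\sup_p|a[g](p)|+\Big|\int v(q)g\,dq\Big|&\lesssim\|[g]_{10}\|_{\bH_\alpha}.\label{kera}
\end{align}
\end{lemma}

\begin{proof}
The number $\vartheta$ is the distance from $p$ to $q$ in the hyperbolic metric $|dq|^2-(v(q)\cdot dq)^2$, whose volume element is $dq/q_0$. The unit vector at $q$ pointing to $p$ is $\omega=(p-q\cosh\vartheta)/\sinh\vartheta$. Formula \eqref{kernel} becomes
$$
\Phi=\frac{\cosh^2\vartheta}{p_0q_0\sinh\vartheta}\,\Pi,\qquad\Pi=\bm1_3+q\otimes q-\omega\otimes\omega .
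$$
The matrix $\bm1_3+q\otimes q$ is the inverse metric. Hence $\xi\cdot\Pi\xi$ is the maximum of $(\xi\cdot e)^2$ over the hyperbolic unit vectors $e$ orthogonal to $\omega$. This orthogonality means $e\cdot(v(p)-v(q))=0$.

Hyperbolic unit vectors at $q$ have Euclidean length in $[1,q_0]$. Therefore $|\omega|\le q_0$, $|p-q|\le2q_0\sinh\vartheta$, and $|\nabla_q\vartheta|\le1$. Also $p_0/(2q_0)\le\cosh\vartheta\le2p_0q_0$. Let $\xi^\perp$ be the part of $\xi$ orthogonal to $v(p)-v(q)$. These facts give
\begin{equation}\label{Phi}
\begin{gathered}
\xi\cdot\Phi\xi\ge\frac{|\xi^\perp|^2}{2q_0^2},\qquad\coth\vartheta\le1+\frac{2q_0}{|p-q|},\\
|\Phi|\lesssim q_0^2\coth\vartheta,\qquad|\nabla_q\Phi|\lesssim q_0^2\coth^2\vartheta .
\end{gathered}
\end{equation}
The integral of $|\xi^\perp|^2$ over $q\in B_{\delta/2}(p_*)$ is positive and continuous on the compact set $\{|\xi|=1,\ |v(p)|\le1,\ |p_*|\le1/\delta\}$. This proves the ellipticity.

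Computing divergences in geodesic polar coordinates gives (cf.\ \cite{SG,ST})
\begin{gather*}
\nabla_p\cdot\Phi=-\frac{2\coth^2\vartheta}{p_0q_0}\,\omega,\\
\nabla_p\cdot b[g]=-\frac4{p_0}\int\coth\vartheta\,g(q)\frac{dq}{q_0}-\frac{8\pi}{p_0}g(p).
\end{gather*}
The formula for $\nabla_q\cdot\Phi$ follows by exchanging $p$ and $q$. Both divergences of $\Phi$ are thus bounded by $2\coth^2\vartheta$. Together with \eqref{Phi}, this proves $(i)$. It also gives \eqref{kerb}: use Young's inequality on $\{|p-q|\le1\}$ and the Cauchy-Schwarz inequality elsewhere.

Finally, $a[g](p)$ is the integral of $[g]_{10}$ against the function $v(q)\mapsto q_0^{-15/2}\Phi(p,q)$, extended by zero outside $B_1$. By \eqref{D} and \eqref{Phi}, this function is bounded in $W^1_s(\bR^3)$ for every $s\in[1,3/2)$, uniformly in $p$. By the Sobolev embedding, it is bounded in $H^{3\alpha-1}(\bR^3)$. The same is true of $q_0^{-15/2}v(q)$, and \eqref{kera} follows.
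\end{proof}

\section{Mirror extension and the energy identity}\label{appB}
The following is a coordinate-free form of the extension in \cite{GHJO,DGO,DGY1,DGOY}. Since $\partial\Omega$ is $C^{1,1}$, the jet $(x,R_x)$ on $\partial\Omega$ satisfies the hypotheses of Whitney's $C^{1,1}$ extension theorem. Hence there is a $C^{1,1}$ map $\cR$ with $\cR(x)=x$ and $D\cR(x)=R_x$ on $\partial\Omega$.

On a thin neighborhood $\mathcal O$ of $\partial\Omega$, the map $\cR$ is a diffeomorphism that exchanges the two sides of the wall, and $|(D\cR)^{-1}|\le2$. Put
$$
\Psi(x,v)=(\cR(x),D\cR(x)v),\qquad\mathcal J=|\det D\cR|^2,\qquad\Gamma=(D\cR)^{-1}D^2\cR[v,v].
$$
The chain rule gives
\begin{equation}\label{chainPsi}
\big(Y(\varphi\circ\Psi^{-1})\big)\circ\Psi=Y\varphi-\Gamma\cdot\nabla_v\varphi .
\end{equation}

\begin{lemma}\label{mirror}
Let $f,G,G_0\in L_2(I;L_{2,m-5/2})$, and let $Yf=\nabla_p\cdot G+G_0$ with the SRBC. Regard
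$$
\sff=p_0^mf,\qquad\mathsf G=p_0^m\sD G,\qquad\mathsf G_0=p_0^mG_0-(m-5)p_0^{m-1}v\cdot G
$$
as functions of $v$ that vanish for $|v|\ge1$. Extend them to $x\in\mathcal O\setminus\Omega$ by
$$
\widetilde\sff=\mathcal J\,\sff\circ\Psi,\qquad\widetilde{\mathsf G}=\mathcal J(D\cR)^{-1}\mathsf G\circ\Psi+\Gamma\widetilde\sff,\qquad\widetilde{\mathsf G}_0=\mathcal J\,\mathsf G_0\circ\Psi .
$$
Then $Y\widetilde\sff=\nabla_v\cdot\widetilde{\mathsf G}+\widetilde{\mathsf G}_0$ as distributions in $I\times(\Omega\cup\mathcal O)\times\bR^3$.
\end{lemma}

\begin{proof}
Let $\varphi$ be a test function. On $\overline\Omega\times\bR^3$, put $\phi=\varphi+\varphi\circ\Psi^{-1}$, with the second term equal to zero for $x\notin\cR(\mathcal O)$. This function is Lipschitz. On the wall it equals $\varphi(x,v)+\varphi(x,R_xv)$, so it satisfies the SRBC.

Use $p_0^{m-5}\phi$, multiplied by a radial cutoff in $p$, in the weak formulation, and let the cutoff tend to $1$. Then change variables by $\Psi$ in the terms containing $\varphi\circ\Psi^{-1}$. The Jacobian is $\mathcal J$, and \eqref{chainPsi} gives the claim.
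\end{proof}

\begin{lemma}\label{chain}
Let $\theta\ge2$, let $f,\nabla_pf,G,G_0\in L_2(I;L_{2,\theta})$, and let $Yf=\nabla_p\cdot G+G_0$ with the SRBC. Then $f\in C(\overline I;L_{2,\theta})$, and
\begin{equation}\label{en}
\frac12\frac d{dt}\|f\|_\theta^2=\int\big(G_0fp_0^{2\theta}-G\cdot\nabla_p(fp_0^{2\theta})\big)\,dx\,dp .
\end{equation}
Suppose further that $\psi$ is bounded, $\partial_t\psi\in L_1^tL_\infty^{x,p}$, $\psi_++|\nabla_{x,p}\psi|\lesssim p_0^{-4}$, and
\begin{equation}\label{sign}
\psi(t,x,p)\ge\psi(t,x,R_xp)\quad\text{for }x\in\partial\Omega,\ p\cdot n_x>0 .
\end{equation}
Then $u=(\psi-f)_+$ satisfies
\begin{equation}\label{comp}
\frac12\frac d{dt}\|u\|_0^2\le\int\big(u(Y\psi-G_0)+G\cdot\nabla_pu\big)\,dx\,dp .
\end{equation}
\end{lemma}

\begin{proof}
By using radial cutoffs, we may assume that $f$ has bounded support in $p$. Let $\bar f$ equal $f$ in $\Omega$ and $f\circ\Psi$ in $\mathcal O\setminus\Omega$. The function $\mathcal J$ is Lipschitz and equals $1$ on $\partial\Omega$. By Lemma \ref{mirror}, $\bar f$ therefore belongs locally to the space
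$$
\{f:\ f,\nabla_vf\in L_2,\ Yf\in L_2^{t,x}H^{-1}_v\}.
$$
Its mollifications $\bar f_n$ converge in this space by Friedrichs' lemma. By \eqref{chainPsi}, composition with $\Psi^{-1}$ is continuous in the same space. Also, $\bar f\circ\Psi^{-1}=f$ in an inner collar.

Let $\zeta(x)$ be a cutoff supported near $\partial\Omega$ and equal to $1$ on it. The functions
$$
f_n=(1-\zeta/2)\bar f_n+(\zeta/2)\,\bar f_n\circ\Psi^{-1}
$$
are Lipschitz and satisfy the SRBC. They converge to $f$ in the above space over $I'\times\Omega\times\bR^3$, for every $I'\Subset I$.

For $f_n$, Green's formula has no boundary term in the case of \eqref{en}. In the case of \eqref{comp}, the boundary term has the favorable sign by \eqref{sign}. Applying \eqref{en} to $f_n-f_{n'}$ shows that the convergence holds in $C(\overline{I'};L_{2,\theta})$, so we may pass to the limit. Continuity at the endpoints of $I$ follows by applying \eqref{en} to differences of time translates of $f$.
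\end{proof}

\section{Maxwell's equations}\label{appC}
Let $2\le q<\infty$. Suppose that $\bm u$, $\nabla\times\bm u$, and $\nabla\cdot\bm u$ belong to $L_q(\Omega)$, and that $\bm u\times n_x=0$ or $\bm u\cdot n_x=0$ on $\partial\Omega$. Then $\bm u\in W^1_q(\Omega)$, and
\begin{equation}\label{dc}
\|\bm u\|_{W^1_q}\lesssim\|\nabla\times\bm u\|_{L_q}+\|\nabla\cdot\bm u\|_{L_q}+\|\bm u\|_{L_q};
\end{equation}
see \cite[Theorems 3.2--3.3]{AS}. The topological hypothesis of that paper is not needed here, since a partition of unity reduces \eqref{dc} to $C^{1,1}$ subdomains diffeomorphic to a ball.

Let $\Pi_0$ be the orthogonal projection onto $\ker M$, and let $\Pi_1=1-\Pi_0$. Fields in the range of $\Pi_1$ are divergence free and satisfy $\bB\cdot n_x=0$. By \eqref{dc}, $M$ has a compact inverse on this range, and its eigenfunctions there belong to every $W^1_q$.

We also use the Strichartz estimate for $C^2$ metrics \cite{S,T}, combined with Bernstein's inequality. Let $(g^{ij}(x))$ be uniformly elliptic and bounded in $C^2(\bR^3)$, and let $2<r<\infty$. If the spatial Fourier transform of $u$ is supported in $\{|\xi|\sim\nu\}$, $\nu\ge1$, then on a unit time interval,
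\begin{equation}\label{tat}
\|u\|_{L_r^tL_\infty^x}\lesssim\nu^{\frac12-\frac1r}\big(\|\nabla_{t,x}u\|_{L_\infty^tL_2^x}+\|(\partial_t^2-g^{ij}\partial_{ij})u\|_{L_1^tL_2^x}\big).
\end{equation}
For smooth boundaries, estimates like the next one are due to Burq and Schippa \cite{BS}; see \cite{BSS} for scalar waves. We give a proof for $C^{1,1}$ boundaries. It uses reflection, as in \cite{BS}, and the subdivision of time from \cite{BC,T}.

\begin{lemma}\label{str}
For any $\beta>1/6$, there is $r_1>2$ such that
$$
\|e^{tM}\bV\|_{L_{r_1}((0,1);L_\infty(\Omega))}\lesssim\||M|^{1+\beta}\bV\|_{L_2(\Omega)}\quad\text{whenever }\bV=\Pi_1\bV .
$$
\end{lemma}

\begin{proof}
For $\lambda\ge1$, let $\mathcal V_\lambda$ be the span of the eigenfunctions of $M$ whose eigenvalues have modulus in $(0,\lambda]$. Let $C_\lambda<\infty$ be the norm of the map $\bV\mapsto e^{tM}\bV$ from $(\mathcal V_\lambda,\|\cdot\|_{L_2})$ to $L_r^tL_\infty^x$. By dyadic summation, it suffices to find $r>2$ and $s<1+\beta$ with $C_\lambda\lesssim\lambda^s$.

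Let $\bV\in\mathcal V_\lambda$ have unit norm, and write $(\bE,\bB)=e^{tM}\bV$. Extend these fields to $\mathcal O\setminus\Omega$ by $-(D\cR)^T\bE\circ\cR$ and $(D\cR)^T\bB\circ\cR$, respectively. By the boundary conditions, the traces from the two sides agree. The extensions are therefore in $W^1_q$.

Let $g=\bm1_3$ in $\Omega$ and $g=(D\cR)^TD\cR$ outside. This matrix is Lipschitz. With $\epsilon=\sqrt{\det g}\,g^{-1}$, the extensions satisfy
$$
\epsilon\partial_t\bE=\nabla\times\bB,\qquad\epsilon\partial_t\bB=-\nabla\times\bE,\qquad\nabla\cdot(\epsilon\bE)=\nabla\cdot(\epsilon\bB)=0 .
$$
Write $(g^{ij})=g^{-1}$. For constant $g$, we have the identity
$$
-\epsilon^{-1}\nabla\times(\epsilon^{-1}\nabla\times\bE)=\partial_i(g^{ij}\partial_j\bE)-\nabla(g^{ij}\partial_iE_j).
$$
For Lipschitz $g$, it holds up to a term $O(|\nabla\bE|)$. The divergence condition gives $g^{ij}\partial_iE_j=O(|\bE|)$. The same statements hold for $\bB$.

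Let $u$ be the extended field multiplied by a cutoff equal to $1$ on $\Omega$. Extend $g$ from the support of the cutoff to a uniformly elliptic Lipschitz matrix on $\bR^3$. Using \eqref{dc}, we obtain
$$
\partial_t^2u-\partial_i(g^{ij}\partial_ju)=\nabla\cdot H+H_0,\qquad\|H\|_{L_2^x}\lesssim1,\quad\|H_0\|_{L_2^x}+\|\nabla_{t,x}u\|_{L_2^x}\lesssim\lambda .
$$

Let $\mu\ge\lambda$, and let $P_\nu$, $1\le\nu\le\mu$, be the Littlewood-Paley projections. The commutator $[P_\nu\partial_i,g^{ij}]$ is bounded in $L_2$ uniformly in $\nu$, by Schur's test. If $g_\nu^{ij}$ is the mollification of $g^{ij}$ at the scale $\nu^{-2/3}$, it follows that
$$
\|(\partial_t^2-g_\nu^{ij}\partial_{ij})P_\nu u\|_{L_2^x}\lesssim\nu^{1/3}\mu .
$$
Since $|D^2g_\nu^{ij}|\lesssim\nu^{2/3}$, we may rescale and apply \eqref{tat} on time intervals of length $\nu^{-1/3}$. On each of them, the $L_r^tL_\infty^x$ norm of $P_\nu u$ is at most $N\nu^{1/2-1/r}\mu$. We sum over these intervals and over $\nu$, treating the frequencies below $1$ by Bernstein's inequality. This gives
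$$
\|P_{\le\mu}u\|_{L_r^tL_\infty^x}\lesssim\mu^{\frac32-\frac2{3r}} .
$$
For $q>3$, Bernstein's inequality and \eqref{dc} give
$$
\|P_{>\mu}u\|_{L_r^tL_\infty^x}\lesssim\mu^{\frac3q-1}\big\||e^{tM}M\bV|+|e^{tM}\bV|\big\|_{L_r^tL_\infty^x}\lesssim\mu^{\frac3q-1}\lambda C_\lambda .
$$
Choose $\mu$ to be a large multiple of $\lambda^{q/(q-3)}$, so that the last term can be absorbed. Then $C_\lambda\lesssim\lambda^s$ with $s=(\frac32-\frac2{3r})\frac q{q-3}$. This exponent tends to $7/6$ as $r\downarrow2$ and $q\to\infty$.
\end{proof}

\begin{proposition}\label{max}
Let $\beta\in(1/6,1/2)$, $T\le1$, and let $r_1$ be as in Lemma \ref{str}. Let $\bU$ be given by \eqref{duh}, where $\bU_0$ is in the domain of $M$, $\nabla\cdot\bB_0=0$, and $\bB_0\cdot n_x=0$. Suppose that
\begin{align*}
\mathcal N:={}&\|\bU_0\|_{L_2}+\|M\bU_0\|_{H^\beta}+\|\bm j\|_{W^1_1((0,T);H^\beta)}+\|\bm j(0)\|_{H^\beta}\\
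&+\big\||\bm j|+|\nabla\cdot\bE|\big\|_{L_\infty((0,T)\times\Omega)}<\infty .
\end{align*}
Then
$$
\|\bU\|_{C^1([0,T];L_2(\Omega))}+\|\bU\|_{L_{r_1}((0,T);L_\infty(\Omega))}\le N(\beta,\Omega)\,\mathcal N.
$$
\end{proposition}

\begin{proof}
The domain of $M$ contains $H^1_0(\Omega)$. Since $\beta<1/2$, interpolation gives $\||M|^\beta\bV\|_{L_2}\lesssim\|\bV\|_{H^\beta}$. With $\mathbf J=(\bm j,0)$, we split
$$
\bU=\Pi_0\bU+M^{-1}\Pi_1\mathbf J+\mathbf Z .
$$
The last term solves
$$
\partial_t\mathbf Z=M\mathbf Z-M^{-1}\Pi_1\partial_t\mathbf J,\qquad M\mathbf Z(0)=M\bU_0-\Pi_1\mathbf J(0).
$$
By Duhamel's formula, $|M|^{1+\beta}\mathbf Z$ is bounded by $N\mathcal N$ in $C([0,T];L_2)$. By Lemma \ref{str} and Minkowski's inequality, so is $\mathbf Z$ in $L_{r_1}^tL_\infty^x$. The $C^1$ bound follows from $\partial_t\bU=M\mathbf Z-\Pi_0\mathbf J$.

The field $\Pi_0\bU$ is curl free and satisfies both boundary conditions. Its electric and magnetic parts have divergences $\nabla\cdot\bE$ and $0$. Applying \eqref{dc} with $q=2$ and then $q=6$, we bound it in $W^1_6\subset L_\infty$.

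Finally, the electric part of $\Pi_0\mathbf J$ is $\nabla\varphi$, where $\Delta\varphi=\nabla\cdot\bm j$ and $\varphi|_{\partial\Omega}=0$, plus the projection of $\bm j$ onto the harmonic fields. By \eqref{dc}, these fields form a finite-dimensional subspace of $W^1_6$. The magnetic part of $\Pi_0\mathbf J$ is zero. The $W^1_6$ estimate for the Dirichlet problem therefore gives $\|\Pi_1\mathbf J\|_{L_6}\lesssim\|\bm j\|_{L_6}$. By \eqref{dc}, the field $M^{-1}\Pi_1\mathbf J$ is also bounded in $W^1_6\subset L_\infty$.
\end{proof}

\end{document}
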